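# Dirac-Weyl fermions with arbitrary spin without fermion doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-dependent hopping on a square lattice is known to produce four Dirac-Weyl fermions of any pseudospin $s$. We determine how far this number can be lowered. A single node is compatible with time reversal and finite-range hopping if and only if $s\neq\frac12,\frac52,\frac92,\dots$. In every allowed case we construct a nearest-neighbor model with $2s+1$ bands, and we find the minimal number of nodes for all spins in all ten symmetry classes. We then prove the weak-field Hall sequence of the single-node and four-node models for every spin. For integer spin we also solve the central gap problem at every flux $\Phi$: the gap around the flat band closes exactly when $2\Phi$ is a fraction with denominator $Q\le 2s$, where the single-node model has $Q(2s+1-Q)/2$ cones.

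## I. Introduction

Band crossings governed by $\mathbf S\cdot\mathbf p$ extend the physics of graphene to higher pseudospin. Lan, Goldman, Bermudez, Lu and Öhberg [1] showed that any spin can be obtained from $\mathfrak{su}(2)$-valued hopping in an optical superlattice. Their model has $N_W=4$ nodes, which multiplies every Hall plateau by four. They proposed a Hall rule for all spins, supported by the continuum Landau levels and by numerical Chern numbers for $s\le2$ at flux $1/51$.

Dóra, Kailasvuori and Moessner [2] obtained arbitrary spin with two nodes. For $s=1$ the Lieb lattice has a single node [3], and particular tilings have five- or sevenfold crossings [4]. For general $s$, a Wilson term proportional to $S_z$ removes the doublers but breaks time reversal, while tangent fermions give up locality [5]. Doubling theorems are available for minimal nodes [6] and for crystalline symmetries [7]. To our knowledge, it has not been determined which spins can occur alone in a local, time-reversal-invariant lattice.

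We answer this question, and show that the integer-spin model of Ref. [1] already splits into four independent single-node lattices. We also prove the Hall rule of Ref. [1], extend it to $N_W=1$, and find all fluxes at which its zero plateau disappears.

Section II introduces the models and Sec. III gives the minimal number of nodes. Section IV treats the magnetic field, Sec. V comments on detection, and Sec. VI concludes. The longer proofs are in Appendices A–D.

## II. The model

Label the spin states by $|j\rangle$, $j=0,\dots,2s$, so that
$$S_z|j\rangle=(j-s)|j\rangle,\qquad S_+|j-1\rangle=\rho_j|j\rangle,\qquad \rho_j=\sqrt{j(2s+1-j)}.$$
For half-integer spin we write $n=s+\frac12$.

Let $\Phi$ be the flux per plaquette in flux quanta. Define $U\psi(x,y)=e^{2\pi i\Phi y}\psi(x+1,y)$ and $V\psi(x,y)=\psi(x,y+1)$, so that $VU=e^{2\pi i\Phi}UV$. Up to a shift of momentum and a choice of energy unit, the isotropic model of Ref. [1] is
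$$H_4=S_xX+S_yY,\qquad X=\frac{U-U^\dagger}{2i},\quad Y=\frac{V-V^\dagger}{2i}.\tag{1}$$
At zero flux, $H_4(\mathbf k)=S_x\sin k_x+S_y\sin k_y$. It has three internal symmetries:

- Time reversal $T_0$ reverses $\mathbf S$, and $T_0^2=(-1)^{2s}$.
- The chiral operator $\Gamma_0=(-1)^j$ obeys $T_0\Gamma_0T_0^{-1}=(-1)^{2s}\Gamma_0$.
- The particle-hole operator $C_0=T_0\Gamma_0$ obeys $C_0^2=1$.

*a) Integer spin.* At any flux, $H_4$ commutes with
$$R_x=(-1)^ye^{i\pi S_x},\qquad R_y=(-1)^xe^{i\pi S_y}.$$
For integer $s$, these operators commute with each other and square to one. Magnetic translations by one site reverse their signs separately, so the four joint sectors are unitarily equivalent. This is the spin diagonalization of staggered fermions [8]. It gives a fourfold reduction here because $\pi$ rotations about orthogonal axes commute for integer spin.

We define $H_L$ as the sector $R_x=R_y=1$. At site $(x,y)$ it keeps the range of
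$$P_{xy}=\tfrac14\big[1+(-1)^ye^{i\pi S_x}\big]\big[1+(-1)^xe^{i\pi S_y}\big].\tag{2}$$
The four projectors of a $2\times2$ cell sum to the identity, so there are $2s+1$ bands. On Bloch states $e^{i\mathbf k\cdot\mathbf r}P_{xy}v$, the Hamiltonian acts on $v$ as $H_4(\mathbf k)$. The Brillouin zone is now $[-\frac\pi2,\frac\pi2)^2$, which contains exactly one node. The flat band and all three symmetries survive. For $s=1$, $H_L$ is the Lieb lattice.

*b) Spins $s=\frac32,\frac72,\frac{11}2,\dots$* Here we use a Wilson term [9] with a matrix that is even under time reversal:
$$H_T(\mathbf k)=H_4(\mathbf k)+w(\mathbf k)M,\qquad w=2-\cos k_x-\cos k_y,\qquad M=(-1)^{s-|S_z|}.\tag{3}$$
For $s=\frac32$, $M=\mathrm{diag}(1,-1,-1,1)$. Near the origin, $H_T=\mathbf S\cdot\mathbf k+O(k^2)$.

Since $M$ does not anticommute with $S_x$ and $S_y$, it is not obvious that it opens a gap elsewhere. Appendix A proves that $H_T(\mathbf k)$ is invertible for every $\mathbf k\ne0$.

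## III. Minimal number of Dirac-Weyl fermions

A *spin-$s$ lattice model* is a periodic finite-range Hamiltonian, with any finite number of bands, that has two properties.

1. The dimension of $\ker H(\mathbf k)$ is constant away from finitely many momenta $\mathbf K$. For half-integer $s$ this constant is zero.
2. At each $\mathbf K$, the linear term of $H(\mathbf K+\mathbf p)$, projected on $\ker H(\mathbf K)$, is a direct sum of blocks $\sum_{\mu,\nu=x,y}v_{\mu\nu}S_\mu p_\nu$ with $v$ real and invertible. For integer $s$ an additional zero block is allowed.

Let $N_W\ge1$ be the total number of spin blocks. The symmetries are momentum-independent operators with
$$TH(\mathbf k)T^{-1}=H(-\mathbf k),\quad CH(\mathbf k)C^{-1}=-H(-\mathbf k),\quad \{\Gamma,H(\mathbf k)\}=0.$$
Here $T$ and $C$ are antiunitary, $\Gamma$ is a unitary involution, and $C=T\Gamma$ up to a phase when both are present. We admit a model in an Altland-Zirnbauer class [10] if it has at least the symmetries of that class.

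**Theorem 1.** *The smallest possible $N_W$ is given by the following table.*

| | A | AIII | AI | BDI | D | DIII | AII | CII | C | CI |
|---|---|---|---|---|---|---|---|---|---|---|
| $T^2$ | | | + | + | | − | − | − | | + |
| $C^2$ | | | | + | + | + | | − | − | − |
| $s=1,2,3,\dots$ | 1 | 1 | 1 | 1 | 1 | 2 | 2 | 2 | 2 | 2 |
| $s=\frac12,\frac52,\dots$ | 1 | 2 | 2 | 2 | 1 | 2 | 2 | 4 | 2 | 4 |
| $s=\frac32,\frac72,\dots$ | 1 | 2 | 2 | 2 | 1 | 2 | 1 | 2 | 2 | 4 |

Class AIII has only $\Gamma$. Thus chiral symmetry allows a single node exactly for integer $s$, and time reversal allows one exactly for $s\notin\frac12+2\mathbb Z$. The proof is in Appendix B.

The alternation among half-integer spins comes from the parity anomaly. The same alternation appears in the $\mathbb Z_2$ index of the gapped lattices of Ref. [2]. Equation (3) shows that whenever this obstruction vanishes, nearest-neighbor hopping suffices and no extra bands are needed.

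The bipartite model of Kennett *et al.* [11] has a single birefringent node. By the AIII entry, that node cannot be equivalent to $\mathbf S\cdot\mathbf p$ with $s=\frac32$.

## IV. Weyl-Landau levels and the quantum Hall effect

We use the following standard form of the Středa formula [12]. Suppose the flux, hoppings and Fermi energy vary continuously while $E_F$ stays in a gap. Then the number of states per cell below $E_F$ is $\mathcal N_0+\mathrm{Ch}\,\Phi_{\rm cell}$ with fixed integers $\mathcal N_0$ and $\mathrm{Ch}$, and $\sigma_{xy}=\mathrm{Ch}\,e^2/h$. At zero flux, $\mathrm{Ch}$ is the Chern number of the occupied Bloch bands. This fixes our sign convention.

*a) The flat band at arbitrary flux.* Let $Q$ be the denominator of $2\Phi$ in lowest terms, with $Q=\infty$ for irrational flux. By the number of cones we mean the number of positive-energy branches that reach zero, summed over all touching points in the magnetic Brillouin zone.

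**Theorem 2.** *Let $s\ge1$ be an integer.*

*(i) If $Q>2s$, the flat band of $H_4$ and of $H_L$ is separated from the rest of the spectrum, and $\sigma_{xy}=0$ in both adjacent gaps.*

*(ii) If $Q\le2s$, these gaps close at isolated momenta, with linear dispersion in every direction. The number of cones is*
$$2Q(2s+1-Q)\ \text{ for }H_4,\qquad \tfrac12Q(2s+1-Q)\ \text{ for }H_L.\tag{4}$$

The closings in $0\le2\Phi\le1$ therefore form the Farey sequence of order $2s$. The zero plateau found in Ref. [1] exists throughout $0<\Phi<1/(4s)$ and disappears at $\Phi=1/(4s)$.

For $s=1$ the closings occur only at integer flux per cell, as in the known Lieb butterfly [13]. For $s=2$, the model $H_L$ has the following closings.

| $\Phi$ | 0 | 1/8 | 1/6 | 1/4 | 1/3 | 3/8 | 1/2 |
|---|---|---|---|---|---|---|---|
| Cones | 2 | 2 | 3 | 3 | 3 | 2 | 2 |

The proof, in Appendix C, uses only that the $\rho_j$ are nonzero. The result for $H_4$ thus survives arbitrary changes of these amplitudes to other nonzero values.

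*b) The weak-field Hall sequence.* The continuum Landau Hamiltonian is $\mathsf h=S_x\xi_x+S_y\xi_y$, with $[\xi_x,\xi_y]=i$. It is the Dicke-type Hamiltonian of Ref. [1]. Let $\epsilon_1\le\epsilon_2\le\cdots$ be its positive eigenvalues, and let $\nu(\epsilon)$ count those below $\epsilon$.

**Theorem 3.** *Fix $s$ and $\epsilon>0$ different from every $\epsilon_i$. For all sufficiently small $\Phi>0$, rational or not, the energies $E_F=\pm\epsilon\sqrt{2\pi\Phi}$ lie in gaps, and*
$$\sigma_{xy}=\pm\frac{e^2}{h}N_W\times\begin{cases}\nu(\epsilon),&s\text{ integer},\\ \nu(\epsilon)+\frac{2s+1}{4},&s\text{ half-integer}.\end{cases}\tag{5}$$
*Here $N_W=4$ for $H_4$, and $N_W=1$ for $H_L$ and $H_T$.*

The case $N_W=4$ is the rule proposed in Ref. [1]. With $N_W=1$, the lattice displays the Hall sequence of one Dirac-Weyl fermion. For instance, $H_T$ has central plateaus $\pm e^2/h$ for $s=\frac32$ and $\pm2e^2/h$ for $s=\frac72$. The proof is in Appendix D.

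## V. Detection

A $\pi$ rotation has trace $(-1)^s$ for integer spin, so the projectors (2) have rank at most $\lfloor s/2\rfloor+1$. Hence $H_L$ needs about a quarter as many internal states per site as $H_4$. Counting internal states alone, the ten sublevels of $^{40}$K considered in Ref. [1] accommodate integer spins up to $19$ instead of $4$. The price is a hopping pattern of period two.

The Hall plateaus can be read from the flux dependence of the density. For integer spin, the first closing of the central gap, at $\Phi=1/(4s)$, measures the pseudospin.

## VI. Conclusions and Outlook

We have reduced the number of lattice Dirac-Weyl nodes to its minimum for every spin and symmetry class. We have also proved the weak-field Hall sequence of the three models and located every closing of the flat-band gap.

As in Ref. [1], the exact $\mathbf S\cdot\mathbf p$ form requires tuned hoppings, and we do not claim that symmetry alone enforces it. Interactions, and the higher Hall gaps at strong flux, remain to be studied.

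## Appendix A: Absence of doublers in $H_T$

Here $n$ is even. Let $\mathbf k\neq0$, so that $w>0$. If both sines vanish, $H_T=wM$ is invertible. Otherwise a rotation about $z$, which commutes with $M$, makes $H_T$ proportional to $S_++S_-+\eta M$ with $\eta>0$.

This matrix commutes with the reflection $j\to2s-j$. In each reflection sector it is a tridiagonal matrix on $j=0,\dots,n-1$. Its diagonal is $(-1)^j\eta$, with $\pm\rho_n$ added to the last entry, and its off-diagonal entries are $\rho_1,\dots,\rho_{n-1}$. Gaussian elimination gives the pivots $g_1,-g_2,\dots,g_{n-1},-g_n\pm\rho_n$, where
$$g_1=\eta,\qquad g_{j+1}=\eta+\rho_j^2/g_j>0.$$
It suffices to show that $g_n>\rho_n$.

Suppose $g_{j+1}\le\eta+\rho_j$, which holds for $j=0$. Then
$$g_{j+2}\ge\eta+\frac{\rho_{j+1}^2}{\eta+\rho_j}\ge2\rho_{j+1}-\rho_j>\rho_{j+2}.$$
The second step is the arithmetic-geometric mean inequality, and the third is strict concavity of $j\mapsto\rho_j$. It follows that $g_{j+3}\le\eta+\rho_{j+2}$. Induction in steps of two gives $g_n>\rho_n$. ∎

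## Appendix B: Proof of Theorem 1

*Constructions.* Let $\tau_\mu$ be Pauli matrices on an extra index. Replacing $H$ by $H\otimes1_2$ doubles $N_W$. It also lets us reverse $T^2$ or $C^2$ independently, by multiplying the operator by $i\tau_y$. The model $H_L$ and its double therefore give the integer row.

For half-integer spin the entries are attained as follows.

- $H_4+wS_z$ has one node and the symmetry $C_0$. It covers A and D, and its double covers C.
- $H_4+wS_z\tau_z$ has two nodes and the symmetries $C_0$, $T_0\tau_x$ and $T_0\,i\tau_y$. It covers AIII, AI, BDI, DIII and AII. Its double gives four nodes in CI and CII.
- For even $n$, $H_T$ covers AII. The model $H_T\tau_z$, with $T=T_0$ and $\Gamma=\tau_x$, gives two nodes in CII.

We now prove the lower bounds.

*1. Kramers pairing.* At each $\mathbf K$, collect equivalent blocks into spaces $\mathbb C^{2s+1}\otimes\mathbb C^m$. Since $S_x$ and $S_y$ act irreducibly, Schur's lemma gives $\Gamma=\Gamma_0\otimes\gamma$ on each such space. At an invariant momentum $\mathbf K\equiv-\mathbf K$, it also gives $T=T_0\otimes t$ and $C=C_0\otimes c$.

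If $T^2\ne(-1)^{2s}$ or $C^2=-1$, then $t^2=-1$ or $c^2=-1$, so $m$ is even. All other nodes come in pairs $\pm\mathbf K$, and hence $N_W$ is even. This completes the integer row. From now on $s$ is half-integer.

*2. Chiral symmetry.* Let $D(\mathbf k)$ be the off-diagonal block of $H$ in an eigenbasis of $\Gamma$. It is square, because $H$ is generically invertible. The off-diagonal block of $\mathbf S\cdot\mathbf p$ is triangular, with determinant proportional to $(p_x\pm ip_y)^n$.

Each spin block therefore contributes $\pm n$ to the winding of $\det D$. The sign is set by $\det v$ and the eigenvalue of $\gamma$. The windings sum to zero on the torus, so $N_W$ is even.

*3. Class AII.* A single node must lie at an invariant momentum $\mathbf K$. Add the term $\mu\Gamma_0$, acting on $\ker H(\mathbf K)$. For small $\mu\ne0$ it opens a gap. It is odd under $T$, so $\mathrm{Ch}(-\mu)=-\mathrm{Ch}(\mu)$.

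The jump $\mathrm{Ch}(\mu)-\mathrm{Ch}(-\mu)$ is the Chern number of the negative-energy states on a small sphere in $(\mathbf p,\mu)$. Remote bands and higher-order terms do not affect it. On the two hemispheres, these states are trivialized by projection on the two eigenspaces of $\Gamma_0$. The transition function on the equator is the unitary part of the off-diagonal block, whose determinant winds $\pm n$ times. Thus $2\,\mathrm{Ch}(\mu)=\pm n$, and $n$ must be even.

*4. Class CI.* Here $T$ anticommutes with $\Gamma$. In chiral bases related by $T$ we have $D(-\mathbf k)=D(\mathbf k)^{\mathsf T}$. Suppose $N_W=2$.

If the nodes lie at distinct momenta $\pm\mathbf K$, their windings are equal. Otherwise, by step 1, they lie at one invariant momentum with $m=2$ and $t^2=c^2=-1$. Two such antiunitary operators on $\mathbb C^2$ are proportional, so $\gamma$ is scalar and the windings are again equal. Both cases contradict step 2. Hence $N_W\ge4$.

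*5. Class CII.* Here $T$ commutes with $\Gamma$ and $T^2=-1$. In Kramers bases of the two chiral subspaces, $\det D(-\mathbf k)=\overline{\det D(\mathbf k)}$. At an invariant momentum without a node, $D$ is an invertible quaternionic matrix, so $\det D>0$. The winding along a node-free circle $k_y=0$ or $k_y=\pi$ is then twice the integer winding along half of it.

Suppose $N_W=2$. If the nodes lie at distinct momenta $\pm\mathbf K$, choose the axes so that $K_y\ne0,\pi$. The two circles bound a region containing one node, so $n$ is even.

If both nodes lie at one invariant momentum, step 2 forces $\gamma$ to have eigenvalues $+1$ and $-1$. Since $T_0$ anticommutes with $\Gamma_0$, $T$ exchanges these two blocks. In adapted Kramers bases, the linear term of $D$ is $\mathrm{diag}(A(\mathbf p),-\overline{A(\mathbf p)})$, with determinant $(-1)^n|\det A|^2$. The remote bands contribute a positive factor.

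The phase of $\det D$ thus extends continuously to the node, with value $(-1)^n$. Its winding on the circle through the node is congruent to $n$ modulo 2. By continuity it equals the even winding on the other circle, so $n$ is again even. For odd $n$ we conclude that $N_W\ge4$. ∎

## Appendix C: Proof of Theorem 2

Since $H_4$ consists of four copies of $H_L$, it is enough to treat $H_4$.

*1. Reduction to a polynomial equation.* Put $d=X-iY$. The block $D$ of $H_4$, from the $s$ odd components to the $s+1$ even ones, is
$$2(D\psi)_{2l}=\rho_{2l}\,d\,\psi_{2l-1}+\rho_{2l+1}\,d^\dagger\psi_{2l+1}.$$
The spectrum of $H_4$ consists of zero and of $\pm$ the spectrum of $(D^\dagger D)^{1/2}$.

Write $\psi_{2l+1}=c_lu_l$, with $c_0=1$ and $\rho_{2l+1}c_l=\rho_{2l}c_{l-1}$. Each row becomes a nonzero multiple of $du_{l-1}+d^\dagger u_l$. This is multiplication of the polynomial $\sum_lu_lz^l\zeta^{s-1-l}$ by
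$$zd+\zeta d^\dagger=\alpha X+\beta Y\equiv L(\alpha,\beta),\qquad \alpha=z+\zeta,\quad\beta=i(\zeta-z).$$
Re-expand the polynomial as $v=\sum_lv_l\alpha^{s-1-l}\beta^l$. Up to constant invertible matrices on both sides, $D$ is then the case $r=s$ of the map
$$(v_0,\dots,v_{r-1})\mapsto(Xv_l+Yv_{l-1})_{l=0}^{r},\qquad v_{-1}=v_r=0.\tag{C1}$$
Call its kernel $K_r$, with $K_0=0$. Every solution has $v_{r-1}\in\ker Y$, and the solutions with $v_{r-1}=0$ form $K_{r-1}$.

*2. $K_r=0$ when $Q>2r$.* This step holds for any unitaries with $VU=e^{2\pi i\Phi}UV$. The number $\omega=e^{4\pi i\Phi}$ has order $Q$. Let $E_j=\ker(U^2-\omega^j)$, with $j$ taken modulo $Q$. Then $\ker X=E_0$ and $V^{\pm1}E_j=E_{j\mp1}$.

We claim that
$$v_l\in E_{-l}+\dots+E_l.\tag{C2}$$
By induction, $Xv_l=-Yv_{l-1}$ lies in this subspace. The subspace reduces $X$ and contains $\ker X$, so the orthogonal component of $v_l$ vanishes.

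The last equation, $Yv_{r-1}=0$, means $V^2v_{r-1}=v_{r-1}$. The set of $j$ for which $v_{r-1}$ has a component in $E_j$ is therefore invariant under $j\to j\pm2$. If $Q>2r$, Eq. (C2) excludes both $j=r$ and $j=r+1$, so this set is empty. Thus $K_r=K_{r-1}=\dots=0$.

*3. The gap.* Suppose $Q>2s$ and there are unit vectors with $\|D\psi_i\|\to0$. Take a weak-* limit point of their expectation values on the $C^*$-algebra of $s\times s$ matrices over $C^*(U,V)$. This state vanishes on $D^\dagger D$. Its Gelfand-Naimark-Segal representation contains a nonzero exact null vector of $D$, which contradicts step 2.

Hence $D^\dagger D$ is invertible. There are then exactly $s$ negative-energy states and one flat-band state per site. The fluxes with $Q>2s$ form an open set, so the Středa formula gives $\sigma_{xy}=0$ in both gaps. This proves (i).

*4. Counting the zero modes.* Let $\Phi$ have denominator $q$, and let $Q\le2s$. Put $\kappa=q/Q$, which is 1 for odd $q$ and 2 for even $q$. At each magnetic Bloch momentum, $U$ and $V$ are the $q\times q$ clock and shift matrices times phases. Up to unitary equivalence they depend only on the scalars $(U^q,V^q)$, and each value occurs $q$ times in the zone.

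The first and last nonzero components of a solution lie in $\ker X$ and $\ker Y$ respectively. For odd $q$, this requires $U^q=\pm1$ and $V^q=\pm1$, which gives $4Q$ points. They are equivalent after sign changes of $\alpha$ and $\beta$. For even $q$ it requires $U^q=V^q=1$, which gives $2Q$ points.

We may therefore take $U=e^{2\pi i\Phi y}$ and $V$ the unit shift on $y\in\mathbb Z_q$. Then $\dim\ker X=\dim\ker Y=\kappa$.

The reflection $y\to-y$ anticommutes with $X$ and $Y$. Its odd subspace has dimension $o=\kappa(Q-1)/2$, and its even subspace has dimension $o+\kappa$. Restricting (C1) to even vectors and counting unknowns and equations gives
$$\dim K_s\ge s(o+\kappa)-(s+1)o=\tfrac\kappa2(2s+1-Q).\tag{C3}$$

For the reverse inequality, step 1 gives $\dim K_r\le\dim K_{r-1}+\kappa$.

- If $Q$ is odd, step 2 gives $K_{(Q-1)/2}=0$. Hence (C3) is an equality.
- If $Q$ is even, then $\kappa=2$. At $r=Q/2$ we have $K_{r-1}=0$. The vector $v_{r-1}$ has period two in $y$, and by (C2) it vanishes at $y=r$. So $\dim K_{Q/2}\le1$, and (C3) is again an equality.

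Multiplying by the number of points gives $2Q(2s+1-Q)$ for either parity of $q$.

*5. Linear dispersion.* A momentum displacement $\mathbf p\neq0$ changes $L$ to first order by
$$\delta L=\alpha p_xX'+\beta p_yY',\qquad X'=\tfrac12(U+U^\dagger),\quad Y'=\tfrac12(V+V^\dagger).$$
All vanishing singular values of $D$ grow linearly if the induced map from kernel to cokernel is injective. We must therefore show that $Lv=0$ and $\delta L\,v=Lu$, for polynomials $v$ and $u$, imply $v=0$.

Assume $p_x\neq0$; the other case is symmetric. For small real $\beta$, the matrix $L(1,\beta)$ is Hermitian. Its kernel has dimension at least $\kappa$ by the reflection count, and at most $\kappa$ by continuity from $\beta=0$. The kernel projector $P_\beta$ is therefore continuous, and
$$P_\beta\,\delta L\,P_\beta\,v(1,\beta)=0.$$
At $\beta=0$ this operator is $p_xP_0X'P_0$. It is invertible on $\ker X$, where $X'^2=1$. Hence $v(1,\beta)=0$ on an interval, and the polynomial $v$ vanishes. ∎

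## Appendix D: Proof of Theorem 3

We first prove the matrix version of the harmonic approximation that we need. The method is that of Refs. [14].

**Lemma.** *Let $F(\mathbf k)$ be a matrix trigonometric polynomial with $F(0)=0$ and $|F(\mathbf k)v|\ge c|\mathbf k||v|$ on $[-\pi,\pi]^2$, where $c>0$. Form $F_b$ by replacing $e^{ik_x},e^{ik_y}$ with magnetic shifts obeying $VU=e^{ib}UV$, allowing $O(b)$ changes of the coefficients. For a constant matrix $Z$, put*
$$G_b=b^{-1/2}F_b+Z,\qquad G=\partial_{k_x}F(0)\,\xi_x+\partial_{k_y}F(0)\,\xi_y+Z.$$
*Then $G^\dagger G$ has discrete spectrum. If $\lambda$ is not an eigenvalue, it lies outside the spectrum of $G_b^\dagger G_b$ for small $b>0$. The number of states per cell below $\lambda$ is then $b/2\pi$ times the number of eigenvalues of $G^\dagger G$ below $\lambda$.*

The $O(b)$ freedom covers operator ordering and the positions of orbitals within a cell.

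*Proof.* Any trigonometric polynomial $f(\mathbf k)\ge0$ satisfies the Lax-Nirenberg bound [15]
$$f_b\ge-O(b).\tag{D1}$$
Indeed, in the symmetric gauge and up to $O(b)$ in norm, the kernel of $f_b$ is the positive kernel $f_{\mathbf r-\mathbf r'}$ multiplied by $e^{-b|\mathbf r-\mathbf r'|^2/4\pm ib\,\mathbf r\wedge\mathbf r'/2}$. This factor is a Gram matrix of coherent states, so the product is positive.

Apply (D1) to $F^\dagger F-c'\sum_\nu|e^{ik_\nu}-1|^2$ with small $c'>0$. This gives
$$\|(U-1)\psi\|^2+\|(V-1)\psi\|^2\le O(b)\big(\|G_b\psi\|^2+\|\psi\|^2\big).\tag{D2}$$

In the Landau gauge, the problem splits into chains on which $U=e^{i(by+\theta)}$ and $V$ shifts $y$. Restrict the form $\|G_b\psi\|^2$ to a window $|by+\theta|\le a$, with $a=\frac\pi2$ or $\frac{3\pi}2$. Regard $\psi$ as a step function of $\xi_x=(by+\theta)/\sqrt b$.

For samples of a smooth compactly supported function $\varphi$, Taylor expansion gives $G_b\psi\to G\varphi$. The limit of (D2) shows that $G^\dagger G$ has the form domain of the harmonic oscillator, so its spectrum is discrete. By min-max, the upper limit of the $i$th window eigenvalue is at most the $i$th eigenvalue of $G^\dagger G$.

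Conversely, take a sequence with $b\to0$ and with $\|\psi\|$ and $\|G_b\psi\|$ bounded. By (D2), its second moments and difference quotients are bounded. A subsequence therefore converges in $L^2$ to some $\varphi$ in the form domain, and $G_b\psi\to G\varphi$ weakly. Thus $\|G\varphi\|\le\liminf\|G_b\psi\|$. Applying this to the span of the first $i$ eigenvectors gives the opposite inequality. The argument allows any sequence of $\theta$, so the window eigenvalues converge uniformly in $\theta$.

The windows are centered at $by+\theta\in2\pi\mathbb Z$ and have density $b/2\pi$. The narrow windows are mutually decoupled, so min-max gives the claimed number of states as a lower bound.

For the upper bound, take a smooth partition $\sum_l\chi_l^2=1$ subordinate to the wide windows. The operator $G_b^\dagger G_b$ has finite range and entries $O(1/b)$, while each $\chi_l$ changes by $O(b)$ per site. The identity $1-\sum_l\chi_l(y)\chi_l(y')=\frac12\sum_l[\chi_l(y)-\chi_l(y')]^2$ gives
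$$\sum_l\|G_b\chi_l\psi\|^2=\|G_b\psi\|^2+O(b)\|\psi\|^2 .$$
Min-max now gives the upper bound. The two bounds agree throughout a neighborhood of $\lambda$, which is therefore a gap. ∎

*Zero modes.* We recall their structure from Ref. [1]. The operator $\mathsf h=(S_+a^\dagger+S_-a)/\sqrt2$, with $a=(\xi_x+i\xi_y)/\sqrt2$, conserves $a^\dagger a-S_z$. Its sectors are tridiagonal matrices with zero diagonal, each starting at $j=2s$. Their sizes are $1,2,\dots,2s$, and thereafter $2s+1$.

A sector has a null vector exactly when its size is odd, and that vector is supported on $j\equiv2s\pmod2$. For integer $s$ there is thus no zero mode on odd $j$. For half-integer $s$ there are $n$ zero modes, all with $\Gamma_0=-1$.

From now on $b=2\pi\Phi$. A $2\times2$ cell quadruples the flux and halves the velocity, so the energy scale $\sqrt b$ is unchanged.

*Integer spin.* Apply the Lemma to the block $D$ of $H_L$, with $Z=0$. The number of states per cell below $-\epsilon\sqrt b$ is $s-\nu\Phi_{\rm cell}$, and so is the number above $\epsilon\sqrt b$. The Středa formula gives (5) for $H_L$, and hence for $H_4$.

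*Half-integer spin, $H_4$.* In a $2\times2$ cell all four nodes fold to the origin, where the Bloch matrix vanishes. The Lemma gives $4(2\nu+n)\Phi_{\rm cell}$ states per cell with $|E|<\epsilon\sqrt b$. Chiral symmetry divides the remaining states equally between positive and negative energies, which gives (5).

*Half-integer spin, $H_T$.* Apply the Lemma with $F=H_T$ and scalar $Z$. Between any two gaps it counts $\Phi$ states per site for each eigenvalue of $\mathsf h$. This fixes all differences of Hall conductivities, including a step $n$ across the zero level. It remains to show that the two central plateaus are opposite.

Take $0<\epsilon<\epsilon_1$ and add $\lambda\sqrt b\,\Gamma_0$, with $0\le\lambda\le\Lambda$. The eigenvalues of $\mathsf h+\lambda\Gamma_0$ are $-\lambda$ and $\pm(\epsilon_i^2+\lambda^2)^{1/2}$, which stay away from $\epsilon$. By the Lemma and compactness of $[0,\Lambda]$, the energy $\epsilon\sqrt b$ stays in a gap along this path for small $b$.

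Now fix $\mu=\Lambda\sqrt b$ and lower the flux to zero. At zero flux, $(H_T(\mathbf k)+\mu\Gamma_0)^2\ge c\mu^2$ for small $\mu$, with $c>0$ independent of $\mu$. This holds because $\Gamma_0$ anticommutes with the linear term at the only node. By (D1), the square stays above $(c\Lambda^2-O(1))\,b$ along the whole path. For $\Lambda$ chosen large enough, this exceeds $\epsilon^2b$.

The plateau at $\epsilon\sqrt b$ therefore has the zero-field Chern number $\mathrm{Ch}(\mu)$. Reversing the signs of $\lambda$ and $\epsilon$, the plateau at $-\epsilon\sqrt b$ has $\mathrm{Ch}(-\mu)$. Time reversal makes these two numbers opposite. Their difference is $n$, so they equal $\pm n/2$. ∎
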